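\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Spec}{\operatorname{Spec}}
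\newcommand{\nt}{\mathrm{nt}}
\newcommand{\ct}{\mathrm{ct}}

\begin{document}
\title[Lifting numerically trivial automorphisms]{Lifting numerically trivial automorphisms of Enriques surfaces to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of numerically trivial automorphisms of an Enriques surface lifts to characteristic zero, together with the surface, if and only if it is cyclic of order $1$, $2$ or $4$. For an involution in characteristic $2$ we find which of the three complex types its liftings have. When the surface has no vector fields, we compute the universal deformation ring of the involution.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be an Enriques surface over an algebraically closed field $\Bbbk$ of characteristic $p\ge 0$. We write $\Aut_{\ct}(S)$ and $\Aut_{\nt}(S)$ for the kernels of the actions of $\Aut(S)$ on $\Pic(S)$ and on $\Num(S)=\Pic(S)/(K_S)$. Their elements are the \emph{cohomologically trivial} and the \emph{numerically trivial} automorphisms. Mukai and Namikawa proved the following \cite{MN}, \cite{Mukai}.

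\begin{theorem}\label{MN}
Assume $p=0$. Then $\Aut_{\nt}(S)$ is cyclic of order $1$, $2$ or $4$, and $\Aut_{\ct}(S)$ has order at most $2$.
\end{theorem}

The same papers show that numerically trivial involutions form three families. These can be told apart as follows. If $K_S\ne0$, such an involution $\sigma$ defines a homomorphism
$$\kappa:\Num(S)\to\bbZ/2\bbZ,\qquad \sigma^*D-D\sim\kappa(D)K_S.$$
The kernel of $\kappa$ is the sum of a hyperbolic plane $\sfU$ and one of the lattices $E_8$, $D_8$, $E_7\oplus A_1$. We call the latter lattice the \emph{type} of $\sigma$. Type $E_8$ means that $\sigma$ is cohomologically trivial.

In \cite{D}, Theorem \ref{MN} is asserted for all $p$. For odd $p$ it holds because the automorphisms lift to characteristic $0$. For $p=2$ it fails, as the examples of Katsura, Kond\=o and Martin \cite{KKM} show. The possible groups were determined by Dolgachev and Martin \cite{DM} and by Katsura and Sch\"utt \cite{KS}. The new ones are $(\bbZ/2\bbZ)^2$, the quaternion group $Q_8$, and the cyclic groups of order $3,5,7,11$. The surfaces with $p=2$, $K_S\neq0$ and $\Aut_{\nt}(S)\ne1$ are classified in \cite[Theorem 7.1]{DM2}.

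These results do not say which of the actions come from characteristic $0$. Liedtke \cite{Li} proved that the surface itself always lifts, but the actions allowed by Theorem \ref{MN} are wild when $p=2$. We prove that Theorem \ref{MN} is the only obstruction to lifting them.

Let $p>0$ and let $W$ be the ring of Witt vectors of $\Bbbk$. A \emph{lifting} of a pair $(S,G)$ is a smooth projective scheme with an action of $G$ over a discrete valuation ring finite and flat over $W$, whose special fiber is $S$ with the given action.

\begin{theorem}\label{main}
Let $p>0$ and let $G\subset\Aut_{\nt}(S)$ be a non-trivial subgroup. The pair $(S,G)$ has a lifting if and only if $G$ is cyclic of order $2$ or $4$. In this case there is a lifting
\begin{itemize}
\item[(i)] over $W$, if $S$ has no non-zero vector fields;
\item[(ii)] over $W[\sqrt{-1}]$, if $p=2$ and $S$ is an $\balpha_2$-surface;
\item[(iii)] over $W[\sqrt[3]{2}]$ in the remaining case, where $p=2$ and $S$ is extra special of type $\tilde E_7$.
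\end{itemize}
\end{theorem}

In cases (ii) and (iii) the surface is known not to lift over $W$. Our second result describes the liftings of an involution.

\begin{theorem}\label{def}
Let $p=2$ and let $\sigma\in\Aut_{\nt}(S)$ have order $2$.
\begin{itemize}
\item[(i)] If $K_S\neq 0$, all liftings of $(S,\sigma)$ have the type of $\sigma$. If $K_S=0$, there are liftings of each of the three types.
\item[(ii)] If $S$ has no non-zero vector fields, the universal deformation ring of $(S,\sigma)$ is
$$W[[x,y]][t_1,\dots,t_r]/(t_1^2-1,\dots,t_r^2-1),$$
where $r=8$ if $\sigma$ is cohomologically trivial and $r=6$ otherwise. If $S$ is a $\bmu_2$-surface, then among the $256$ branches one is of type $E_8$, $135$ are of type $D_8$, and $120$ are of type $E_7\oplus A_1$.
\end{itemize}
\end{theorem}

In particular, the second assertion of Theorem \ref{MN} also has a converse: a subgroup of $\Aut_{\ct}(S)$ has a cohomologically trivial lifting if and only if its order is at most $2$. The surfaces in cases (ii) and (iii) of Theorem \ref{main} form two one-parameter families. For them we do not compute the versal deformation ring, and we do not claim that the cubic extension is the smallest possible.

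\section{Generalities}

For $p=2$ the surface $S$ is called classical, a $\bmu_2$-surface or an $\balpha_2$-surface according as $\Pic^\tau_S$ is $\bbZ/2\bbZ$, $\bmu_2$ or $\balpha_2$. Only in the first case is $K_S\ne0$. Let $\Theta_S$ be the tangent sheaf. Classical surfaces have $h^0(\Omega^1_S)=1$, and $\balpha_2$-surfaces have $h^0(\Theta_S)=1$. For $\bmu_2$-surfaces, and for all surfaces when $p\ne2$, we have $h^0(\Theta_S)=h^2(\Theta_S)=0$. In all cases $\chi(\Theta_S)=-10$; see \cite[\S1]{Li}.

The lattice $\Num(S)$ is $\sfU\oplus E_8$. Its orthogonal group has three orbits on $\Num(S)/2\Num(S)$, all represented in $E_8/2E_8$. For $w\in E_8/2E_8$, the lattice of vectors of $E_8$ having even product with $w$ is $E_8$ for $w=0$, is $D_8$ for the $135$ classes of vectors of norm $-4$, and is $E_7\oplus A_1$ for the $120$ classes of roots. This justifies the definition of the type.

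A genus one fibration is given by a pencil $|2F|$, where $F$ is a \emph{half-fiber}. We denote the fibration by the numerical class $f$ of $F$. A non-multiple fiber is called \emph{simple}. The \emph{rank} of a fiber is the number of its components minus one, and the ranks add up to at most $8$. A \emph{special bisection} is a $(-2)$-curve $C$ with $C\cdot f=1$. The jacobian fibration is a rational surface with the same types of reducible fibers.

Let $p=2$. On a classical surface a fibration has two half-fibers, each ordinary or additive. On a $\bmu_2$-surface it has one, ordinary or multiplicative. On an $\balpha_2$-surface it has one, supersingular or additive \cite[\S3]{DM}.

\begin{proposition}\label{special}
Let $p=2$, and suppose that a fibration on $S$ has a special bisection and a half-fiber $F$ of one of the following types.
\begin{itemize}
\item[(i)] $F$ is of type $\tilde E_8$. Then $\Aut(S)$ has odd order.
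\item[(ii)] $F$ is of type $\tilde D_8$. Then the fibration is quasi-elliptic, and $\Aut(S)=\Aut_{\ct}(S)$ is $\bbZ/2\bbZ$ if $S$ is classical and $Q_8$ otherwise.
\item[(iii)] $F$ is of type $\tilde E_7$. Then the fibration is quasi-elliptic. If it has a second reducible half-fiber, then $\Aut(S)\cong\bbZ/2\bbZ$, $H^0(S,\Theta_S)\ne0$, and $S$ does not lift over $W$.
\end{itemize}
\end{proposition}

The groups and part (ii) are in \cite{KKM}, completed by \cite[Theorem 1.3]{KS}. The rest of (iii) is in \cite[Theorems A, B, C]{ESB} and \cite{Sch}. The surfaces in (i), in (ii), and in (iii) with a second reducible half-fiber are the \emph{extra special} surfaces of type $\tilde E_8$, $\tilde D_8$ and $\tilde E_7$.

The next facts are Theorems 6.1, 6.2, Lemmas 3.5, 3.6 and Remark 3.7 of \cite{DM}; see also \cite{MMV}.

\begin{proposition}\label{seq}
Two half-fibers with intersection number $1$ have no common component. Unless $S$ is extra special of type $\tilde E_8$, every half-fiber belongs to such a pair. Unless $S$ is extra special, it has three half-fibers with pairwise intersection numbers $1$. If these have a common point, then some $(-2)$-curve is orthogonal to two of them.
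\end{proposition}

We use three facts about families.

First, let $\calS$ be a smooth proper family of Enriques surfaces over a discrete valuation ring. The specialization map on $\Num$ of the geometric fibers is an isometry of unimodular lattices of equal rank, hence bijective.

Second, if such a family is projective, every numerically trivial automorphism of its generic fiber extends to $\calS$. Indeed, it preserves a relatively ample class and the special fiber is not ruled, so \cite[Theorem 2]{MM} applies.

Third, the Picard scheme of a family of Enriques surfaces is an extension of a locally constant lattice by the finite flat group scheme $\Pic^\tau$ of order $2$ \cite[\S4]{Li}, \cite[\S4]{EHS}. In particular, squares of line bundles lift to every deformation, and formal deformations are algebraizable.

Finally, let $f$ be an elliptic fibration in any characteristic and $M$ a divisor with $M\cdot f=1$. It has degree $2$ on the generic fiber $S_\eta$, and $x\mapsto M-x$ defines an involution $\iota_M$ of $S$. By Tsen's theorem, the rational points of the Picard scheme of $S_\eta$ are represented by divisors. Hence every automorphism of $S_\eta$ that acts by $-1$ on the jacobian is of the form $\iota_M$.

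\begin{lemma}\label{iota}
Let $D$ be a simple reducible fiber whose component group is killed by $2$, and let $R_0$ be a component of multiplicity one. Then $\iota_M$ preserves every component of $D$ if and only if $M$, after adding a divisor supported on $D$, is orthogonal to all components other than $R_0$.
\end{lemma}

\begin{proof}
Over the henselization of the base choose a section $O$ meeting $R_0$, and put $P=\iota_M(O)$. Then $M\sim O+P$ up to components of $D$. On the component group, $\iota_M$ is the translation by the class of $P$. A symmetry of an affine Dynkin diagram that fixes the vertices of multiplicity one is trivial. So the first condition says that $P$ meets $R_0$. The second says the same, because the components of multiplicity one inject into the discriminant group of $D$.
\end{proof}

\section{Numerically trivial involutions}

In this section $p=2$ and $\sigma\in\Aut_{\nt}(S)$ has order $2$. It preserves every $(-2)$-curve. We look for a fibration adapted to $\sigma$. The use of isotropic sequences follows \cite{D} and \cite{DM}. For classical surfaces the outcome overlaps with \cite[Theorem 7.1]{DM2}.

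Call a genus one fibration \emph{$\sigma$-vertical} if $\sigma$ acts trivially on its base. An involution of $\bbP^1$ has only one fixed point. Therefore, if $S$ is classical, $f$ is $\sigma$-vertical as soon as $\kappa(f)=0$. If $S$ is not classical, $f$ is $\sigma$-vertical as soon as it has a reducible simple fiber.

\begin{lemma}\label{vertical}
A $\sigma$-vertical fibration satisfies one of the following.
\begin{itemize}
\item[(a)] It is elliptic, $\sigma=\iota_M$ for some $M$, and its reducible fibers are $\tilde E_8$, $\tilde D_8$ or $\tilde E_7+\tilde A_1$. The fiber of rank $\geq7$ is its only additive fiber. In the last two cases all smooth fibers are ordinary.
\item[(b)] Its reducible half-fibers are $\tilde A_7$, $\tilde D_8$, $\tilde D_4+\tilde D_4$, $\tilde D_6+\tilde A_1$ or $\tilde E_7+\tilde A_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ acts non-trivially on the jacobian of $S_\eta$. Then the fibration is elliptic, since $\bbG_a$ has no automorphism of order $2$, and $\sigma$ acts by $-1$. On the other hand, it acts trivially on $\Pic(S_\eta)$, which is a quotient of $\Num(S)$. So the Mordell--Weil group is killed by $2$, and has order at most $2$.

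By Lang's classification \cite{Lang}, the singular fibers of the jacobian fibration are then, in Kodaira's notation, $(II^*)$, $(II^*,I_1)$, $(I_4^*)$ or $(III^*,I_2)$. In the last two cases there is a section of order $2$. Hence the Hasse invariant is a non-zero linear form on the base, and its only zero lies under the additive fiber. This is (a).

Otherwise $\sigma$ is the translation by a section $P$ of order $2$ of the jacobian fibration. Near a simple fiber the two fibrations are isomorphic in the \'etale topology. Since $\sigma$ preserves the components, $P$ meets the identity component there. The height formula
$$0=2+2P\cdot O-\sum\mathrm{contr}(P)$$
shows that the half-fibers contribute at least $2$. The non-zero contributions of a section of order $2$ are $m/2$ for $\tilde A_{2m-1}$, $1$ or (for even $n$) $n/4$ for $\tilde D_n$, and $3/2$ for $\tilde E_7$. The total rank is at most $8$, and if there are two reducible half-fibers both are additive. This gives (b).
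\end{proof}

Call a fibration \emph{good} if it is $\sigma$-vertical, satisfies (a), and its additive fiber is simple. By the lemma, a $\sigma$-vertical fibration which is not good has half-fibers of total rank at least $7$.

\begin{lemma}\label{good}
The surface $S$ has a good fibration or is extra special of type $\tilde E_7$.
\end{lemma}

\begin{proof}
By Proposition \ref{special}, $S$ is not extra special of type $\tilde E_8$.

Let $f,f'$ be fibrations with $f\cdot f'=1$, where $f$ is $\sigma$-vertical and not good. At least seven components of the half-fibers of $f$ are orthogonal to $f'$. They span a negative definite lattice, and by Proposition \ref{seq} they lie in simple fibers of $f'$. So the half-fibers of $f'$ have total rank at most $1$, and $f'$ is good provided it is $\sigma$-vertical. The latter is automatic if $S$ is not classical.

Assume that $S$ is not classical. It is enough to find one $\sigma$-vertical fibration. If some $(-2)$-curve is orthogonal to two half-fibers with intersection number $1$, it lies in a simple fiber of one of the two fibrations, and we are done. This covers the extra special surfaces of type $\tilde D_8$. If $S$ is not extra special, take three half-fibers as in Proposition \ref{seq}. Since $\chi(\calO_S)$ is odd, $\sigma$ has a fixed point. If none of the three fibrations were $\sigma$-vertical, this point would lie on all three half-fibers, and there would be a curve as above.

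Assume that $S$ is classical. It is enough to find two fibrations $f,f'\in\ker\kappa$ with $f\cdot f'=1$. The lattice $\ker\kappa$ contains $\sfU\oplus A_7$. Let $e_1,e_2$ be the standard isotropic basis of $\sfU$ and $r_1,\dots,r_7$ the simple roots of $A_7$. The nine vectors
$$e_1,\quad e_2,\quad e_1+e_2+r_1+\dots+r_j\quad(1\le j\le7)$$
are isotropic with pairwise products $1$. Reflections in $(-2)$-curves preserve $\ker\kappa$, so we can bring this sequence to canonical form inside $\ker\kappa$ (see \cite[\S2]{D}, \cite[\S3]{DM}).

If it has two nef members, we are done. Otherwise its nef member $f$ has a special bisection and a fiber containing an $A_7$-configuration. If $f$ is not good, this fiber is a half-fiber, hence of type $\tilde D_8$ or $\tilde E_7$. In the first case $\kappa=0$ by Proposition \ref{special}, and any pair from Proposition \ref{seq} will do. In the second case $f$ is quasi-elliptic, so it satisfies (b), and $S$ is extra special of type $\tilde E_7$.
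\end{proof}

Let $f$ be a good fibration and $\sigma=\iota_M$. Adding components of fibers to $M$, we can arrange that $M$ is orthogonal to all components but one in every reducible fiber, the remaining one having multiplicity one. For simple fibers this is Lemma \ref{iota}. For a half-fiber of type $\tilde A_1$, one of the two components has even product with $M$, and we add a multiple of it. Adding a multiple of $F$, we also arrange $M^2=0$.

Let $R_1,\dots,R_8$ be the components orthogonal to $M$. They span a lattice
$$\Gamma\cong E_8,\ D_8\ \text{ or }\ E_7\oplus A_1,$$
of index at most $2$ in $\Lambda=\langle f,M\rangle^\perp\cong E_8$.

\begin{proposition}\label{class}
One of the following holds.
\begin{itemize}
\item[(A)] $S$ is classical or a $\bmu_2$-surface and has a good fibration with irreducible half-fibers. For a $\bmu_2$-surface it can be chosen with $\Gamma=E_8$.
\item[(B)] $S$ is an extra special $\balpha_2$-surface of type $\tilde D_8$.
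\item[(C)] $S$ is extra special of type $\tilde E_7$.
\end{itemize}
\end{proposition}

\begin{proof}
On a classical surface the half-fibers of a good fibration are smooth, so Lemma \ref{good} settles this case. On a $\bmu_2$-surface, additive fibers are simple. A fibration with a fiber of type $\tilde D_n$ or $\tilde E_n$ is therefore $\sigma$-vertical. It cannot have a half-fiber $\tilde A_7$, so it is good. In particular, a fiber $\tilde E_8$ gives (A).

It remains to exclude two possibilities: $S$ is a $\bmu_2$-surface without fibers of type $\tilde E_8$, or $S$ is an $\balpha_2$-surface not of type $\tilde D_8$. Take a good fibration $f$. On an $\balpha_2$-surface its half-fiber is supersingular, so $\Gamma=E_8$.

Let $R_0\equiv2f-\theta$ be the remaining component of the additive fiber. Here $\theta$ is the highest root of the corresponding summand $\Gamma_0$ of $\Gamma$. Let $R_1$ be the component that meets $R_0$. Put $e=f+M-\theta$. Then
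$$e^2=0,\qquad e\cdot f=e\cdot R_1=1,\qquad e\cdot R_j=0\quad(2\le j\le8).$$
We claim that there is a $(-2)$-curve $R_0'$ such that $R_0\cdot R_0'=2$ and $R_0+R_0'$ is proportional to $e$.

By Riemann--Roch, $M\equiv C+D$, where $C$ is irreducible, $C\cdot f=1$, and $D\ge0$ is contained in fibers. Suppose that $M$ is not nef. Then $M\cdot C<0$, so $C^2=-2$. From $0\geq D^2=-2M\cdot C-2$ we get $M\cdot C=-1$, and hence $D\equiv f$. We take $R_0'=C$.

Suppose that $M$ is nef. The curves spanning $\Gamma_0$ lie in a fiber of $|2M|$, which by our assumption is of type $\tilde\Gamma_0$. Let $R_0'$ be its remaining component. If this fiber were double, $S$ would be an $\balpha_2$-surface and $R_0'\equiv M-\theta$. Then $R_0\cdot R_0'=0$, and the ten curves would form a half-fiber $\tilde D_8$ with a special bisection. This is excluded. So $R_0'\equiv2M-\theta$, which proves the claim.

Thus $e$ is a fibration with a fiber $\tilde A_1$, and $R_2,\dots,R_8$ lie in its other fibers. It has a reducible simple fiber, so it is $\sigma$-vertical.

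On an $\balpha_2$-surface these seven curves form $E_7$. The only possibility in (b) is a half-fiber $\tilde D_8$, so $e$ satisfies (a), and its half-fiber must be the fiber $\tilde E_7$. Since $R_1$ is a special bisection, this contradicts Proposition \ref{special}(iii).

On a $\bmu_2$-surface the seven curves form $D_6+A_1$. So $e$ is good, and they lie in a simple fiber $D'$ of type $\tilde E_7$. The eighth component $C'$ of $D'$ joins the curve $A_1$ to one of the two short ends of $D_6$. In $D'$ this end has multiplicity $3$ and the other short end has multiplicity $2$. The long end and the curve $A_1$ have multiplicity $1$. We have $R_1\cdot D'=2$.

If $\Gamma=D_8$, then $R_1$ meets the long end and the curve $A_1$. Hence $R_1\cdot C'=0$, and $R_0,R_1,D_6,C'$ form a diagram $\tilde E_8$, contrary to the assumption. If $\Gamma=E_7\oplus A_1$, then $R_1$ meets a short end, necessarily the one of multiplicity $2$. Again $R_1\cdot C'=0$, and $R_1,D_6,C'$ contain a diagram $\tilde E_6$. This gives a good fibration with a fiber $\tilde E_6$, which is impossible.
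\end{proof}

\begin{remark}
It follows that on an $\balpha_2$-surface the group $\Aut_{\nt}(S)$ has odd order or equals $Q_8$. So the group $\bbZ/2\bbZ$ in \cite[Corollary 1.5(iv)]{KS} occurs only as a proper subgroup.
\end{remark}

\section{Deformations}

In this section we are in case (A), and we keep the notation $F,f,M,R_j,\Gamma,\Lambda$. Let $\Gamma^*$ be the dual lattice. Then $\Delta=\Gamma/2\Gamma^*\cong(\bbZ/2\bbZ)^r$, where $r=8$ if $\Gamma=E_8$ and $r=6$ otherwise.

Suppose that $S$ is classical. Then $\omega_S|_F\cong\calO_F(F)$ is the only point of order $2$ of $\Pic(F)$. For a line bundle $L$ with class in $\Lambda$ we have
\begin{equation}\label{two}
L^{2}|_F\ \text{trivial}\quad\Longrightarrow\quad[L]\in\Gamma .
\end{equation}
Indeed, otherwise we twist by $\omega_S$ and by the $R_j$ so that $L|_F$ is trivial and $\gamma=[L]$ is a root outside $\Gamma$. Then $L$ or $L(-F)$ has non-zero cohomology. Both have Euler characteristic $0$, so one of $\pm\gamma,\pm(\gamma-f)$ is effective. But the effective classes orthogonal to $f$ lie in $\Gamma+\bbZ f$.

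Let $\delta_j\in H^1(\Omega_S^1\otimes\omega_S)=H^1(\Theta_S)^*$ be the class of $R_j$. It is the image of a generator of $H^0(\omega_S|_{R_j})$ under the connecting map of the residue sequence. As a linear form it is the obstruction map $H^1(\Theta_S)\to H^1(N_{R_j/S})\cong\Bbbk$.

\begin{lemma}\label{indep}
We have $H^0(\Theta_S)=H^2(\Theta_S)=0$, and $\delta_1,\dots,\delta_8$ are linearly independent. On a $\bmu_2$-surface they remain independent after adding $c_1(F)$.
\end{lemma}

\begin{proof}
On a $\bmu_2$-surface the classes $f,R_1,\dots,R_8$ are part of a basis of the unimodular lattice $\Num(S)$. So their Chern classes are independent.

Let $S$ be classical, and let $F'$ be the second half-fiber. If $(g_{ab})$ is a cocycle for $\omega_S$ and $g_{ab}^2=u_a/u_b$, the form $\nu=du_a/u_a$ spans $H^0(\Omega^1_S)$. Its restriction to $F'$ is non-zero, because $\omega_S|_{F'}$ is non-trivial.

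We show first that $c_1:\Pic(S)\otimes\Bbbk\to H^1(\Omega^1_S)$ is injective. By unimodularity it suffices to see that $c_1(\omega_S)\ne0$. Otherwise $\omega_S$ has a connection, which is integrable since $H^0(\omega_S)=0$. Its $p$-curvature lies in a one-dimensional space. The Cartier operator fixes $\nu$, so adding $c\nu$ to the connection changes the $p$-curvature by $c^2-c$ times a generator. Hence we can make it zero. By Cartier descent $\omega_S$ is then a square in $\Pic(S)\cong\bbZ^{10}\oplus\bbZ/2\bbZ$, which is false.

Next, $F,R_1,\dots,R_8$ are independent in $\Pic(S)/2\Pic(S)$. Intersecting a relation with $M$ shows that $F$ does not occur in it, and then \eqref{two} applies. So the Chern classes of these nine curves are independent.

Now let $R=\sum_{j=1}^8R_j$, and let $s$ be a section of
$$\Omega^1_S(\log R)\otimes\omega_S\cong\Omega^1_S(\log R)(F-F').$$
Since $H^0(\Omega_F^1(F))=0$, the pole of $s$ along $F$ is logarithmic. The residues of $s$ give a relation among the Chern classes, so they vanish. Thus $s$ is a multiple of $\nu$ that vanishes along $F'$, and $s=0$. The residue sequence now gives the independence of the $\delta_j$. The vanishing follows from $\Theta_S\cong\Omega^1_S\otimes\omega_S$ and Serre duality.
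\end{proof}

So $S$ has a universal deformation $\calS\to\Spec A$, where $A$ is a power series ring in ten variables over $W$. The involution $\sigma$ acts on $A$. Since $S$ has no infinitesimal automorphisms, the universal deformation ring of $(S,\sigma)$ is $A/I$, where $I$ is generated by the elements $a-\sigma(a)$.

The locus over which $R_j$ lifts is given by one equation $h_j$, with differential $\delta_j$ modulo $2$. Therefore
$$A=B[[h_1,\dots,h_8]],\qquad B=W[[x,y]].$$

Let $\Spec A'$ be the component of the Picard scheme of $\calS$ that contains $\calO_S(F)$. If $S$ is classical, then $A'=A$, and we put $B'=B$. On a $\bmu_2$-surface this component is a $\bmu_2$-torsor $z^2=1+x$, for some $x$ in the maximal ideal. The differential of $x$ modulo $2$ is a non-zero multiple of the obstruction $c_1(F)$. By Lemma \ref{indep} we may take it as the coordinate $x$ above, and we put
$$B'=B[z]/(z^2-1-x)=W[[z-1,y]].$$
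In both cases $A'=A\otimes_BB'$. Since $H^1(\calO_S(F))=0$, the half-fiber lifts to a relative divisor $\calF$ over $A'$.

We now introduce multiplicative coordinates on $A'$. They are modeled on the periods of a rational surface with an anticanonical curve \cite{Lo}. The curve $F$ is ordinary or nodal. Hence the formal group of $\Pic^0(\calF/A')$ has height one, and we identify it with $\hat\bbG_m$.

View $\gamma\in\Gamma$ as a divisor supported on the $R_j$. If $S$ is classical, $\calO_S(\gamma)$ has a unique lifting $\calL$, and we put $q_\gamma=\calL|_\calF$. On a $\bmu_2$-surface the liftings $\calL$ form a $\bmu_2$-torsor. Restriction to $\calF$ identifies $\Pic^\tau$ with $\hat\bbG_m[2]$, because $H^1(\calO_S(-F))=0$. In this case we put $q_\gamma=\calL^2|_\calF$. It is defined over $A'$, and restriction identifies the torsor with the scheme of square roots of $q_\gamma$. In both cases we obtain a homomorphism
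$$q:\Gamma\to\hat\bbG_m(A')=1+\mathfrak m_{A'}.$$

\begin{lemma}\label{period}
Let $\gamma$ be a positive root of $\Gamma$. The effective divisor $\gamma$ lifts over a complete local $A'$-algebra with residue field $\Bbbk$ if and only if $q_\gamma=1$ in this algebra.
\end{lemma}

\begin{proof}
The degree of $M$ is $1$ on a half-fiber, and $0$ or $2$ on a component of a simple fiber. It follows that neither $\gamma-f$ nor $f-\gamma$ is effective. Hence $\calO_S(\gamma-F)$ has no cohomology, and $H^0(\calL)\cong H^0(\calL|_\calF)$ for every lifting $\calL$ of $\calO_S(\gamma)$. So the divisor lifts if and only if some $\calL$ is trivial on $\calF$, that is, if and only if $q_\gamma=1$.
\end{proof}

In particular, $q_{R_j}-1$ is a unit multiple of $h_j$, so these elements are coordinates on $A'$ over $B'$. Let $J\subset A'$ be the ideal generated by the elements $q_\gamma-1$ with $\gamma\in2\Gamma^*$. Then $A'/J$ is the group ring $B'[\Delta]$. It is reduced, and its branches are copies of $\Spec B'$ indexed by the characters $\psi:\Delta\to\{\pm1\}$.

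\begin{lemma}\label{incl}
We have $IA'\subset J$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma$ lifts at every $W$-point of every branch, and for this we may extend $W$.

A character has the form $\psi(\gamma)=(-1)^{\gamma\cdot w}$ with $w\in\Gamma$. The roots of $\Gamma$ with $\psi=1$ form a root system $\Gamma_\psi$, and the possibilities are
$$\begin{array}{c|l}
\Gamma&\Gamma_\psi\\ \hline
E_8&E_8,\quad D_8,\quad E_7+A_1\\
D_8&D_8,\quad D_6+2A_1,\quad 2D_4\\
E_7+A_1&E_7+A_1,\quad D_6+2A_1.
\end{array}$$
All have rank $8$ and discriminant group killed by $2$.

Let $\bar S$ be the geometric generic fiber at a $W$-point of the branch $\psi$. The fibration and the class of $M$ lift to $\bar S$. A component of a reducible fiber of $\bar S$ specializes to an effective divisor supported on a reducible fiber of $S$. So its product with $M$ is even and non-negative. Therefore every reducible fiber of $\bar S$ is simple and has exactly one component not orthogonal to $M$, of multiplicity one. By Lemma \ref{period}, the other components form a basis of $\Gamma_\psi$.

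By Lemma \ref{iota}, the involution $\iota_M$ of $\bar S$ preserves all components of fibers. The class $\iota_M^*M-M$ is supported on fibers and orthogonal to their components, so it is a multiple of $f$. Comparing squares shows that it is zero. Since $f,M,\Gamma_\psi$ span $\Num(\bar S)_\bbQ$, the involution is numerically trivial and extends to the family. It is given by $x\mapsto M-x$ on the smooth fibers of the fibration, so it reduces to $\sigma$.
\end{proof}

\begin{proposition}\label{ring}
The universal deformation ring of $(S,\sigma)$ is $B[\Delta]$.
\end{proposition}

\begin{proof}
We first prove that $IA'=J$. Let $\fp\subset A'$ be the ideal of a $W$-point of the branch $\psi=1$, and let $\calS_0$ be the corresponding surface over $W$. The cotangent module of $\Spec A$ over $W$ at this point is
$$\sfT=H^1(\calS_0,\Omega^1\otimes\omega).$$
The cup product makes it a unimodular lattice of rank $10$ over $W$.

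On the geometric generic fiber, $\sigma$ has Lefschetz number $12$, so it has a fixed point. Hence it lifts to an involution of the K3-cover, which we may take to be symplectic. In particular, $\sigma$ preserves the cup product on $\sfT$. By \cite{Nik}, the $(-1)$-eigenspace of a symplectic involution in $H^{1,1}$ has dimension $8$. It lies in the part that is anti-invariant under the deck transformation, since $\sigma$ is numerically trivial. So $\sfT^-=\ker(1+\sigma)$ has rank $8$.

The smooth subscheme $h_1=\dots=h_8=0$ is fixed pointwise by Lemma \ref{incl}. It follows that $dh_1,\dots,dh_8$ is a basis of $\sfT^-$. Thus $\sfT^-$ maps isomorphically onto the submodule of $\fp/\fp^2$ spanned by the $dq_\gamma$, which we identify with $\Gamma\otimes W$. The images of $IA'$ and $J$ in $\fp/\fp^2$ are
\begin{equation}\label{cot}
(1-\sigma)\sfT\ \subset\ 2\Gamma^*\otimes W .
\end{equation}
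The right side has colength $r$ in $\sfT^-$. By unimodularity the left side equals $2(\sfT^-)^*$. So its colength is at most the rank of the reduction modulo $2$ of the form on $\sfT^-$, that is, the rank of the matrix $(\delta_j\cdot\delta_l)$.

This rank is at most $8$. If $\Gamma\neq E_8$, five of the $R_j$ are pairwise disjoint. Their classes are pairwise orthogonal, and $\delta_j^2=0$ because $R_j^2=-2$ vanishes in $\Bbbk$. So there is a totally isotropic subspace of dimension $5$, and the rank is at most $6$. In all cases \eqref{cot} is an equality.

The ideal $J$ has eight generators with $W$-independent differentials, so $J/\fp J$ injects into $\fp/\fp^2$. Hence $J=IA'+\fp J$, and $J=IA'$ by Nakayama's lemma. This finishes the classical case.

On a $\bmu_2$-surface we have shown that $(A/I)\otimes_BB'=B'[\Delta]$. By Lemma \ref{period}, the branch containing a $W$-point is determined by which of the $R_j$ lift. So the involution $z\mapsto-z$ preserves every branch, and each homomorphism $\psi:B'[\Delta]\to B'$ maps $A/I$ into $B$. Thus $A/I$ and $B[\Delta]$ are subrings of $\prod_\psi B$ that become equal after the faithfully flat extension $B\subset B'$. They are therefore equal.
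\end{proof}

\begin{proposition}\label{types}
If $S$ is classical, $\sigma$ has type $\Gamma$. If $S$ is a $\bmu_2$-surface, the liftings on the branch $\psi$ have type $\ker(\psi:E_8\to\{\pm1\})$.
\end{proposition}

\begin{proof}
We compute $\kappa$ on the surface $\bar S$ from Lemma \ref{incl}. Let $\bar F$ be the generic fiber of $\calF$. Clearly $\kappa(f)=0$. An effective divisor linearly equivalent to $M+2n\bar F$, $n\gg0$, is invariant under $\iota_M$, because its horizontal part and all its vertical components are. So $\kappa(M)=0$.

The involution acts by $-1$ on the first direct image of $\calO_{\bar S}$, which is a line bundle on the base. Hence it acts by $-1$ on $H^1(\calO_{\bar F})$ and on $\Pic^0(\bar F)$. Since $K_{\bar S}$ is non-trivial on $\bar F$, a line bundle $L$ with class in $\Lambda$ has $\kappa(L)=0$ if and only if $L^2|_{\bar F}$ is trivial.

For a $\bmu_2$-surface this is the condition $\psi(L)=1$. For a classical surface it implies $[L]\in\Gamma$ by \eqref{two}. In that case $\kappa$ is the same on $S$ and $\bar S$, because $K_{\bar S}$ specializes to $K_S\neq0$, and on $S$ it vanishes on all $R_j$.
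\end{proof}

\section{Extra special Enriques surfaces}

It remains to treat cases (B) and (C). We lift the canonical cover together with a free action of a group scheme of order $2$, as Liedtke does in \cite{Li} following Bombieri, Mumford and Reid. Let $\fo$ be a discrete valuation ring finite and flat over $W$, with fraction field $K$. Let $u,v,\xi,\eta$ be variables of weights $1,1,2,4$.

\begin{lemma}\label{model}
Let $H$ be a finite flat group scheme of order $2$ acting on the graded ring $\fo[u,v,\xi,\eta]$. Let $\calX\subset\bbP_\fo(1,1,2,4)$ be an invariant hypersurface of degree $8$, monic in $\eta$. Assume that the special fiber $X_0$ is integral, that $H$ acts freely on it, and that $X_0/H$ is birational to $S$.

Then the minimal resolution $S_K$ of $\calX_K/H$ has a smooth projective model with special fiber $S$ over a finite extension of $\fo$. No extension is needed if $\Num(S_{\bar K})_\bbQ$ is spanned by curves defined over $K$. An automorphism of $\calX$ that commutes with $H$ and is numerically trivial on $S_{\bar K}$ extends to this model. It induces on $S$ the same birational map as on $X_0/H$.
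\end{lemma}

\begin{proof}
The action on $\calX$ is free, so $\calY=\calX/H$ is flat with special fiber $Y_0=X_0/H$. The surface $X_0$ is Gorenstein with trivial dualizing sheaf. Hence $Y_0$ is Gorenstein with numerically trivial dualizing sheaf.

On the minimal resolution of the normalization of $Y_0$, the anticanonical class is then numerically equivalent to an effective divisor. This divisor is zero only if $Y_0$ is normal with at most rational double points. Since $S$ has Kodaira dimension $0$, it is zero, and the resolution is $S$.

By \cite{Artin}, $\calY$ has a simultaneous minimal resolution $\calS'$ over a finite extension $\fo'$. Its generic fiber is an Enriques surface. After enlarging $\fo'$ an ample class of $S$ lifts, so $\calS'$ is projective.

Under the extra hypothesis there is a divisor $D$ on $S_K$ whose closure $\bar D$ in $\calS'$ is relatively ample. Let $\calO$ be the local ring of $\calY$ at the generic point of $Y_0$, and put $A_n=H^0(S_K,nD)\cap\calO$. By flatness, $A_n\otimes\fo'=H^0(\calS',n\bar D)$. So $\operatorname{Proj}\bigoplus A_n$ is a model over $\fo$ whose base change is $\calS'$.

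The last assertion follows from \cite{MM}, because the model agrees with $\calY$ at the generic point of the special fiber.
\end{proof}

In suitable coordinates all our generic fibers will have the form
\begin{equation}\label{gen}
T^2=Q^2+bU^{2m}V^{2n},\qquad Q=Z^2+a(U^2,V^2),\qquad m+n=4.
\end{equation}
Here $b\neq0$, and $a$ is a quadratic form with $a(1,0)a(0,1)\ne0$. The group $H_K$ is generated by $\epsilon:(U,V,Z,T)\mapsto(-U,V,-Z,-T)$.

The pencil $(U:V)$ induces an elliptic fibration $f$ on $S_K$, with half-fibers over $UV=0$. The two points with $U=V=0$ are nodes. They are exchanged by $\epsilon$ and give a special bisection $C_0$. If $n>0$, the two points $V=T=Q=0$ are singularities of type $A_{2n-1}$, also exchanged by $\epsilon$. The corresponding half-fiber is a cycle $D_0+\dots+D_{2n-1}$. Its component $D_0$ meets $C_0$, and for $j>0$ the exceptional curve $D_j$ has coordinate $(T-Q)/V^j$ in the chart $U=1$. The same holds over $U=0$ if $m>0$.

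By \cite[Theorems 1.1, 1.2]{KS}, a quasi-elliptic fibration on a classical surface, respectively an $\balpha_2$-surface, has an equation
\begin{align}
y^2+t^2a_1y&=tx^4+t^3a_0x^2+t^3a_2x+t^3(1+t)^4,\label{ksc}\\
y^2+t^4a_1y&=tx^4+t^5a_0x^2+t^6a_2x+t^3,\label{kss}
\end{align}
where $a_j\in\Bbbk[t]$ has degree at most $j$. The half-fibers lie over $t=0,\infty$ in the first case, which is symmetric in these two points, and over $t=0$ in the second. The reducible fibers lie over the zeros of the discriminant $(a_1^2t+a_0^2t^2)a_1^4+a_2^4$, viewed as a form of degree $8$. The order of a zero is the rank of the fiber, and a fiber $\tilde D_8$ requires $a_1=0$ and $a_0\ne0$ \cite[\S7]{KS}.

\begin{proposition}\label{B}
In case (B), let $G\subset\Aut(S)=Q_8$ be cyclic of order $4$. Then $(S,G)$ lifts over $W[\sqrt{-1}]$. The involution of $S$ has liftings of all three types.
\end{proposition}

\begin{proof}
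\emph{The special fiber.} In \eqref{kss} we have $a_1=0$, $a_0\ne0$, and $a_2$ is a non-zero multiple of $t^2$. Replacing $(t,x,y)$ by $(1/t,x/t^2,y/t^5)$ and rescaling gives
$$y^2=tx^4+tx^2+\lambda x+t^7,\qquad\lambda\in\Bbbk^*.$$
Up to a square, the substitution $t\mapsto t+s^2$, $x\mapsto x+st+s'$ changes the right side by
$$(s^8+s^2)t^3+(s^{12}+\lambda s+s'^4+s'^2)t.$$
This expression vanishes for eight pairs $(s,s')$, which account for the whole group $Q_8$. So $Q_8$ acts on the base through the translations by $\mathbb F_4$.

Multiplying $t$ by a cube root of unity changes only $\lambda$. We may therefore assume that $G$ consists of the automorphisms acting by $t\mapsto t$ or $t\mapsto t+1$. One more substitution as above brings the equation to the form
\begin{equation}\label{ss}
y^2=tN^2+\lambda N,\qquad N=x^2+x+t^3+t .
\end{equation}

\emph{The models.} Let $i=\sqrt{-1}$ and $\fo=W[i]$. Put $\alpha=1-i$ and $\beta=1+i$, and lift $\lambda$ to $W$. Let $H=\Spec\fo[h]/(h^2-\alpha h)$, with group law $h+h'-\beta hh'$. Its special fiber is $\balpha_2$. Put
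\begin{gather*}
U=v-\beta u,\qquad V=v,\qquad t=u^2-\alpha uv=(U^2-V^2)/2i,\\
N=\xi^2+(Uv-\alpha t)\xi+tuv+itv^2,\\
Z=\xi-t/\beta+Uv/2,\qquad T_0=N-\beta\eta .
\end{gather*}
Expanding $Z^2$ gives
\begin{equation}\label{N}
N=Z^2-(\beta U^2/4)^2-cV^4,\qquad c=(2-i)/8 .
\end{equation}
Let $H$ fix $v$ and act on the other variables by
$$u\mapsto(1-\beta h)u+hv,\quad \xi\mapsto(1-\beta h)\xi+ht,\quad\eta\mapsto(1-\beta h)\eta+hN .$$
Then $U,Z,T_0$ are multiplied by the character $1-\beta h$, whose square is $1$. So this is an action, and $t,N$ are invariant. Define $\calX$ by
$$\eta^2-\alpha N\eta=\lambda\Phi,$$
where $\Phi$ is one of the three invariant forms below. Over $K$ the equation reads $T_0^2=N^2+2i\lambda\Phi$. This is \eqref{gen} with the following data:
$$\begin{array}{c|c|c|c|c}
\Phi&T&Q&b&(m,n)\\ \hline
NV^4&T_0&N+i\lambda V^4&\lambda^2&(0,4)\\
NU^2V^2&T_0&N+i\lambda U^2V^2&\lambda^2&(2,2)\\
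T_0UV^3&T_0-i\lambda UV^3&N&-\lambda^2&(1,3).
\end{array}$$

In all three cases the special fiber is the integral surface
$$\eta^2=\lambda Nv^4,\qquad N=\xi^2+\xi v^2+u^3v+u^2v^2 .$$
The action on it is given by the derivation $v\partial_u+u^2\partial_\xi+N\partial_\eta$. This derivation takes the value $1$ on $u/v$ where $v\ne0$, on $\xi/u^2$ where $v=0\ne u$, and on $\eta/\xi^2$ at $u=v=0$. So the action is free. For $v=1$ the field of invariants is generated by $t=u^2$, $x=\xi+u^3$ and $y=\eta+uN$, and these satisfy \eqref{ss}. Thus Lemma \ref{model} applies.

\emph{The first model.} The automorphism $g:(U,V,Z,T)\mapsto(iU,V,-Z,T)$ of order $4$ commutes with $H$. It is defined over $\fo$, since it is given by
$$u\mapsto i(u-v),\qquad v\mapsto v,\qquad\xi\mapsto-\xi+iuv,\qquad\eta\mapsto\eta .$$
Its reduction acts on the base of \eqref{ss} by $t\mapsto t+1$, so it generates $G$.

On the weighted projective space $g$ equals $(U,-iV,Z,T)$. It fixes the singular points $V=T=0$, $Z=\pm\beta U^2/4$ and preserves $D_1,\dots,D_7$. These curves are defined over $K$.

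Since $2i\lambda/c\in16\fo$, there is $\tau\in K^*$ with $\tau^2=c^2-2i\lambda c$. The section
$$Z=\beta U^2/4,\qquad T=\tau V^4$$
lies on $\calX_K$, is invariant under $g$, and is disjoint from its image under $\epsilon$. It gives a special bisection $C$ that is disjoint from $C_0$ and meets $D_4$. The class $C-C_0-2f$ is orthogonal to $f$ and $C_0$ and has square $-4$. Its projection to the span of $D_1,\dots,D_7$ has square $-2$. Hence $f,C_0,C,D_1,\dots,D_7$ span $\Num(S_{\bar K})_\bbQ$.

So $g$ is numerically trivial, and Lemma \ref{model} gives a lifting of $(S,G)$ over $\fo$. The square of a numerically trivial automorphism is cohomologically trivial, so $g^2$ has type $E_8$.

\emph{The other two models.} Consider $\sigma:(U,V,Z,T)\mapsto(-U,V,Z,T)$. It acts on $u,v,\xi$ as $g^2$. It fixes $\eta$ in the second model and sends $\eta$ to $\eta+\beta\lambda Uv^3$ in the third. So it reduces to the involution of $S$. On $S_K$ it is also induced by $(Z,T)\mapsto(-Z,-T)$, which has no fixed points on the general fiber. Thus it is a translation.

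A fiber of \eqref{gen} with $UV\neq0$ is irreducible. The surface is smooth along it unless it lies over a multiple root of $a^2+bU^{2m}V^{2n}$. Put $P=N-Z^2$. In our two cases this form is
$$P(P+2i\lambda U^2V^2)\qquad\text{and}\qquad(P+\lambda UV^3)(P-\lambda UV^3).$$
By \eqref{N}, $P=p_0U^4+p_1V^4$, where $8p_0$ and $8p_1$ are units. Hence $p_0p_1\neq-\lambda^2$ and $256p_0p_1^3\neq27\lambda^4$, and there are no multiple roots. So only the half-fibers of $f$ are reducible. The translation $\sigma$ preserves their components and $C_0$, and acts trivially on $\Pic^0$ of the generic fiber. Being of finite order, it is numerically trivial.

On the component $D_j$ of the half-fiber $F$ over $U=0$, the involution is multiplication by $(-1)^j$. So for any line bundle $L$, the restriction of $\sigma^*L\otimes L^{-1}$ to $F$ is the point $(-1)^{L\cdot w}$ of $\Pic^0(F)=\bbG_m$. Here $w=D_1+D_3$ for $m=2$, and $w=D_1$ for $m=1$. Thus $\kappa(L)=L\cdot w \bmod 2$. These vectors lie in $\langle f,C_0\rangle^\perp\cong E_8$ and have norms $-4$ and $-2$. The types are therefore $D_8$ and $E_7\oplus A_1$.
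\end{proof}

\begin{proposition}\label{C}
In case (C), the pair $(S,\sigma)$ lifts over $\fo=W[\sqrt[3]2]$.
\end{proposition}

\begin{proof}
Put the half-fiber $\tilde E_7$ at $t=0$ in \eqref{ksc}. The discriminant is then a constant multiple of $t^7$. Its odd part gives $a_1=\lambda t$ with $\lambda\neq0$, and its even part gives $a_0=a_2=0$. So $S$ is birational to
\begin{equation}\label{e7}
y^2+\lambda t^3y=tx^4+t^3(1+t)^4,
\end{equation}
and its only involution is $y\mapsto y+\lambda t^3$.

Lift $\lambda$ to $W$ and define $\calX$ by
$$\eta^2+\lambda u^3v\eta=(\xi^2-u^4-v^4)^2 .$$
Let $H=\bmu_2$ fix $v$ and act on $u,\xi,\eta$ by its non-trivial character. The invariant forms $u^4,v^4,\xi^2$ have no common zero on $X_0$. Neither do the anti-invariant forms $u^3v,u^2\xi,v^2\xi,\eta$. So near every point there is an anti-invariant unit, and the action is free.

For $v=1$ the invariants $t=u^2$, $x=u\xi$, $y=u^3\eta$ satisfy \eqref{e7}. Over $uv\ne0$ the surface $X_0$ is the base change of \eqref{e7} by $t=u^2$. So it is integral, and Lemma \ref{model} applies. The involution $(\xi,\eta)\mapsto(-\xi,-\eta-\lambda u^3v)$ reduces to $\sigma$.

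The generic fiber is \eqref{gen} with $(U,V,Z)=(u,v,\xi)$ and
$$T=\eta+\lambda u^3v/2,\quad Q=Z^2-U^4-V^4,\quad b=\lambda^2/4,\quad(m,n)=(3,1).$$
On $S_K$ our involution is induced by $U\mapsto-U$. The classes of $f$, $C_0$ and the six exceptional components of the half-fibers are invariant and defined over $K$. They span a non-degenerate lattice of rank $8$.

The substitution $d=2^{-5/3}d'$ turns the equation $32d(d^2-1)+\lambda^2=0$ into $d'^3-2^{10/3}d'+\lambda^2=0$. By Hensel's lemma it has three distinct roots in $K$. Each root gives an invariant section
$$Z=V^2+dU^2,\qquad T=(d^2-1)U^4-2dU^2V^2 .$$
Since $d$ is a simple root, $3d^2\ne1$. So $Z$ and $T$ have no common zero, and the section is disjoint from its image under $\epsilon$. We get three distinct $(-2)$-curves $C_1,C_2,C_3$ on $S_K$.

On each section, $T+Q$ and $T-Q$ are non-zero multiples of $U^4$ and $U^2V^2$. So the three curves meet the same components of the half-fibers, and they miss $C_0$. Hence $C_1-C_2$ and $C_1-C_3$ are orthogonal to the above lattice. They are independent, because a $(-2)$-curve is not numerically equivalent to a non-negative combination of other curves.

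Thus $\Num(S_{\bar K})_\bbQ$ is spanned by invariant curves defined over $K$, and Lemma \ref{model} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{def}]
Suppose that $(S,G)$ has a lifting. Then $G$ acts faithfully on the geometric generic fiber. It acts trivially on its numerical lattice, because specialization is bijective. By Theorem \ref{MN}, $G$ is cyclic of order $2$ or $4$.

Conversely, let $G$ be cyclic of order $2$ or $4$. If $p$ is odd, the action is tame and $H^2(\calO_S)=H^2(\Theta_S)=0$. So the pair lifts over $W$ by Serre's theorem, as explained in \cite[\S2]{D}.

Let $p=2$, and apply Proposition \ref{class} to the involution in $G$. By Lemma \ref{indep} and the facts recalled in Section 2, $S$ has no vector fields exactly in case (A). In cases (A) and (C) the group $\Aut_{\nt}(S)$ has no element of order $4$, by the main theorem of \cite{DM}. So Theorem \ref{main} follows from Propositions \ref{ring}, \ref{B} and \ref{C}.

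If $K_S\ne0$, specialization preserves $\kappa$, and hence the type. The remaining assertions of Theorem \ref{def} follow from Propositions \ref{ring}, \ref{types} and \ref{B}, together with the count of classes in $E_8/2E_8$ in Section 2.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Artin} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).
\bibitem{D} I. Dolgachev, \emph{Numerical trivial automorphisms of Enriques surfaces in arbitrary characteristic}, arXiv:1207.4431.
\bibitem{DM} I. Dolgachev, G. Martin, \emph{Numerically trivial automorphisms of Enriques surfaces in characteristic $2$}, J. Math. Soc. Japan 71 (2019), 1181--1200.
\bibitem{DM2} I. Dolgachev, G. Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, arXiv:2101.05246.
\bibitem{EHS} T. Ekedahl, J. M. E. Hyland, N. I. Shepherd-Barron, \emph{Moduli and periods of simply connected Enriques surfaces}, arXiv:1210.0342.
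\bibitem{ESB} T. Ekedahl, N. I. Shepherd-Barron, \emph{On exceptional Enriques surfaces}, arXiv:math/0405510.
\bibitem{KKM} T. Katsura, S. Kond\=o, G. Martin, \emph{Classification of Enriques surfaces with finite automorphism group in characteristic $2$}, Algebr. Geom. 7 (2020).
\bibitem{KS} T. Katsura, M. Sch\"utt, \emph{Normal forms for quasi-elliptic Enriques surfaces and applications}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024), Article 8.
\bibitem{Lang} W. E. Lang, \emph{Extremal rational elliptic surfaces in characteristic $p$}, I, Math. Z. 207 (1991); II, Ark. Mat. 32 (1994).
\bibitem{Li} C. Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, J. Reine Angew. Math. 706 (2015).
\bibitem{Lo} E. Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).
\bibitem{MMV} G. Martin, G. Mezzedimi, D. C. Veniani, \emph{On extra-special Enriques surfaces}, Math. Ann. 387 (2023).
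\bibitem{MM} T. Matsusaka, D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
\bibitem{Mukai} S. Mukai, \emph{Numerically trivial involutions of Kummer type of an Enriques surface}, Kyoto J. Math. 50 (2010).
\bibitem{MN} S. Mukai, Y. Namikawa, \emph{Automorphisms of Enriques surfaces which act trivially on the cohomology groups}, Invent. Math. 77 (1984).
\bibitem{Nik} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).
\bibitem{Sch} S. Schr\"oer, \emph{The Deligne--Illusie theorem and exceptional Enriques surfaces}, arXiv:1906.04616.
\end{thebibliography}

\end{document}
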